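\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thm_main}{Theorem \ref{T:main}}
\newtheorem*{thm_ex}{Theorem \ref{T:examples}}
\numberwithin{equation}{section}

\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\rank}{rank}
\newcommand{\HH}{\mathbb H^2}
\newcommand{\T}{\mathcal T}
\newcommand{\M}{\mathcal M}
\newcommand{\W}{\mathcal W}
\newcommand{\E}{\mathcal E}

\title{\textbf{Distortion in the point--pushing subgroup}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Point--pushing embeds the fundamental group of a surface in the mapping class group of that surface with a marked point. We compute the distortion there of every finitely generated subgroup, which solves B. Farb's distortion problem for this class of groups. The distortion is either exponential or precisely polynomial, and in the second case its degree is an integer no larger than the rank of the subgroup. In positive genus, every degree occurs.
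\end{abstract}

\section{Introduction}

Let $S$ be a compact orientable surface of genus $g$ with $b$ boundary components, which play the role of punctures, and suppose that $\xi(S)=3g-3+b\geq 1$. Mark an interior point $z$. Pushing $z$ around loops identifies $\pi=\pi_1(S,z)$ with the kernel in J. Birman's sequence \cite{Bir}
\[
1\to\pi\to\Mod(S,z)\to\Mod(S)\to 1 .
\]
For a finitely generated subgroup $G<\pi$, let $\Delta_G(n)$ be the largest word length in $G$ of an element whose word length in $\Mod(S,z)$ is at most $n$. We write $f\preceq f'$ if $f(n)\leq Cf'(Cn)$ for some $C$ and all large $n$, and $\simeq$ for the resulting equivalence.

B. Farb asked for the possible distortions of subgroups of mapping class groups, and in particular about precisely polynomial distortion of degree $d>1$ \cite[Problem 3.7]{Farb}. We solve this problem for subgroups of $\pi$. The answer requires two definitions.

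We say that $G$ \textbf{carries a subsurface} if it contains a finite index subgroup of a conjugate of $\pi_1(Y)$, for some connected $\pi_1$--injective subsurface $Y\subseteq S$ with $\xi(Y)\geq1$.

A \textbf{tower} of height $h$ consists of $\gamma\in G$ and $T_1,\dots,T_h\in\Mod(S,z)$ with the following properties. Each $T_i$ maps to a nonzero power of the Dehn twist about a curve $c_i\subset S$, consecutive terms of $\gamma,c_1,\dots,c_h$ intersect essentially, and
\[
T_h^{k_h}\cdots T_1^{k_1}(\gamma)\in G\qquad\text{for all }k_1,\dots,k_h\in\mathbb Z .
\]
Let $h(G)$ be the supremum of the heights of towers, with $h(G)=0$ if there are none.

\begin{thm_main}
Let $G<\pi$ be nontrivial and finitely generated. If $G$ carries a subsurface, then $h(G)=\infty$ and $\Delta_G\simeq 2^n$. Otherwise $h(G)<\rank(G)$ and $\Delta_G\simeq n^{h(G)+1}$.
\end{thm_main}

\begin{thm_ex}
If $g\geq1$, then for every $d\geq1$ there is a free subgroup $G<\pi$ of rank $d$ with $\Delta_G\simeq n^d$.
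\end{thm_ex}

The two extremes have been studied before. N. Broaddus, Farb, and A. Putman proved that $\pi$ itself is exponentially distorted when $g\geq2$ \cite{BFP}. Cyclic subgroups are undistorted by work of Farb, A. Lubotzky, and Y. Minsky \cite{FLM}. Kent, Leininger, and Schleimer proved that finitely generated purely pseudo-Anosov subgroups of $\pi$ are convex cocompact \cite{KLS}, and so these are undistorted as well \cite{FM}.

Theorem \ref{T:main} may also be compared with the theorem of G. P. Scott and G. A. Swarup \cite{SS}, extended to all hyperbolic extensions of surface groups by Dowdall, Kent, and Leininger \cite[Theorem 1.3]{DKL}. There, every finitely generated subgroup of infinite index in the fiber is undistorted. Our theorem says what replaces this statement when the extension is by all of $\Mod(S)$. For $3$--manifold groups, H. T. Nguyen and H. Sun have found the full list of distortions \cite{NS}, and it contains no polynomial of degree more than two.

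We do not treat subgroups outside of $\pi$, where no such short list can exist. Most mapping class groups contain an undistorted $F_2\times F_2$, and A. Ol'shanskii and M. Sapir showed that every Dehn function is the distortion of one of its subgroups \cite{OS}. In particular, fiber products already provide examples of polynomial distortion. What is new here is the classification, and the occurrence of every degree among free groups of point--pushing maps.

The undistorted subgroups have a simple description.

\begin{corollary}
A finitely generated $G<\pi$ is undistorted in $\Mod(S,z)$ if and only if it meets only finitely many conjugacy classes from each $\Mod(S)$--orbit. If $G$ is distorted, then it is at least quadratically distorted.
\end{corollary}

\begin{proof}[Proof from Theorem \ref{T:main}]
If $G$ is distorted, then $h(G)\geq1$. So $\Delta_G\succeq n^2$, and the elements $T_1^k(\gamma)\in G$ have unbounded translation length by Proposition \ref{P:lower}. Conversely, suppose that $\phi_j(\delta)\in G$ have unbounded translation length. The $N$th power of $\phi_j(\delta)$ has word length at most $C_j+CN$ in $\Mod(S,z)$, with $C$ independent of $j$. Letting $N$ and then $j$ tend to infinity shows that $G$ is distorted.
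\end{proof}

The work lies in the polynomial upper bound. A word of length $n$ representing $\gamma\in G$ gives a chain of about $n$ lifts of simple geodesics, which we project to a segment in the convex hull of $G$. Projecting a chain of convex sets into this hull is the method of \cite{KLS}, where all the projections are bounded. Ours are not. In \S\ref{S:recurrence} and \S\ref{S:simple} we show that a simple segment in the hull is made of nested spirals, with boundedly many at each level. This gives the right exponent up to an error of one. In \S\ref{S:words} and \S\ref{S:distortion} we remove the error by showing that the deepest spirals are paid for by nearly disjoint parts of the word.

\section{Definitions and conventions}

We write $\Gamma=\Mod(S,z)$ and fix a finite symmetric generating set, with word length $\|\cdot\|$. Give $S$ a hyperbolic metric with geodesic boundary, so that $\pi$ acts on $\HH$. The group $\Gamma$ acts on $\pi$ by conjugation. It also acts on the limit set of $\pi$, preserving the cyclic order, with $\phi(\gamma\eta)=\phi(\gamma)\phi(\eta)$.

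Throughout, $G<\pi$ is nontrivial and finitely generated. The letter $C$ denotes a constant, not always the same, that depends only on $G$ and our fixed choices. We write $X\approx Y$ when $|X-Y|\leq C$.

\subsection{Lines and shadows}

A \textbf{curve} is a simple closed geodesic, either \textbf{interior} or a boundary component, and a \textbf{line} is a lift of a curve to $\HH$. We write $|c|$ for the length of a curve and $|\gamma|$ for translation length. If $e$ is an oriented line over $c$, then $c_e$ is the positive generator of its stabilizer. The group $\Gamma$ permutes the lines and preserves crossing. The lifts of an interior curve $c$ are the edges of a Bass--Serre tree $\T_c$.

The \textbf{shadow} of one geodesic on another is its nearest point projection. We use the following standard facts. Two geodesics have shadows of equal length on each other. A point in the shadow of $e$ at distance at least $1$ from the ends of the shadow is within $1$ of $e$. A convex set at distance at least $1$ from $e$ projects to a subset of $e$ of diameter at most $2$. Finally, if $\gamma,\delta\in\pi$ have distinct axes, then the shadow of one on the other has length at most
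\begin{equation}\label{E:overlap}
|\gamma|+|\delta|+C,
\end{equation}
since otherwise $[\gamma,\delta]$ would move some point by less than the systole.

For an oriented line $e$ over $c$, let $p_e(x)$ be the signed position of the projection of $x\in\HH\cup\partial\HH$ to $e$, divided by $|c|$. The \textbf{winding} $w(I,e)$ of a geodesic or geodesic segment $I$ is the diameter of $p_e(I)$. If $Z$ is the shadow of $e$ on the geodesic containing $I$, then the facts above give
\begin{equation}\label{E:winding}
w(I,e)\approx \operatorname{length}(I\cap Z)/|c| .
\end{equation}
Also, $w(I',e)\leq w(I,e)+C$ whenever $I'$ lies in the neighborhood $N_1(I)$.

\subsection{Twisting}

If a geodesic $\ell$ crosses $e$, with endpoints $\eta_-$ on the left and $\eta_+$ on the right, put $\tw(\ell,e)=p_e(\eta_+)-p_e(\eta_-)$. This does not depend on the orientation of $e$, and $|\tw(\ell,e)|=w(\ell,e)$. It is a form of the annular projection of H. Masur and Minsky \cite{MM}.

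\begin{lemma}\label{L:twist}
Let $e$ be a line over $c$.
\begin{enumerate}
\item If a line $\ell\neq e$ does not cross $e$, then $p_e$ varies by at most $1$ on the closed half--plane bounded by $\ell$ that misses $e$.
\item If geodesics $\ell$ and $\ell'$ cross $e$, the number of $j$ for which $\ell$ crosses $c_e^j\ell'$ is within $1$ of $|\tw(\ell,e)-\tw(\ell',e)|$. In particular, the twists of the lifts of a given curve about the lifts of $c$ that they cross differ by at most $1$.
\item Applying an element of $\Gamma$ changes $|\tw(\ell,e)-\tw(\ell',e)|$ by at most $2$. The same is true of $|p_e(\eta)-p_e(\eta')|$ for limit points on the same side of $e$.
\end{enumerate}
\end{lemma}

\begin{proof}
If (1) failed, then $\ell$ would cross $c_e\ell$. In (2), $\ell$ crosses $c_e^j\ell'$ exactly when $j$ lies strictly between $p_e(\eta_-)-p_e(\eta'_-)$ and $p_e(\eta_+)-p_e(\eta'_+)$. For (3), the count in (2) depends only on the cyclic order, and so does the number of points $c_e^j\eta$ between $\eta$ and $\eta'$.
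\end{proof}

Given a vertex $v$ of $\T_c$, the Dehn twist about $c$ has a lift $T\in\Gamma$ satisfying
\begin{equation}\label{E:dehn}
T^k(\gamma)=c_{e_1}^k\cdots c_{e_r}^k\,\gamma ,
\end{equation}
where $e_1,\dots,e_r$ are the edges from $v$ to $\gamma v$, in order and coherently oriented. Suppose that $v$ lies on the axis of $\gamma$ in $\T_c$, with $e_0$ preceding $e_1$ and $e_2$ following it. The axis of $T^k(\gamma)$ crosses $e_0$, $e_1$, and $c_{e_1}^ke_2$. By Lemma \ref{L:twist}(1),
\begin{equation}\label{E:shift}
\big|\tw(\operatorname{axis}T^k(\gamma),e_1)-\tw(\operatorname{axis}\gamma,e_1)\big|\geq|k|-2 .
\end{equation}

\subsection{Periodic lines}

Let $H$ be the convex hull of the limit set of $G$, and fix $o\in H$. As $G$ acts cocompactly on $H$, word length in $G$ is comparable to $d(o,\gamma o)$. Moreover, for each $r$ there is a number $D_r$ such that every $\pi$--orbit meets $N_r(H)$ in at most $D_r$ orbits of $G$. Put $D=D_2$.

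A line is \textbf{periodic} if its stabilizer in $G$ is nontrivial. Periodic lines lie in $H$. A curve is \textbf{carried} if it has a periodic lift.

\begin{lemma}\label{L:periodic}
For any line $e$, there are at most $D$ cosets $G\gamma$ with $\gamma e$ periodic. In particular, $c_e^{D!}\in G$ if $e$ is periodic. There is an $R_0\geq2$ such that $e$ is periodic whenever $w(I,e)\geq R_0$ for some segment $I\subset N_1(H)$.
\end{lemma}

\begin{proof}
If $x\in e$ and $\gamma e$ is periodic, then $\gamma x\in H$, which gives the first statement. If $R_0$ is large, then $N_2(H)$ contains points $x,c_ex,\dots,c_e^Dx$ of $e$. Two of these lie in the same $G$--orbit.
\end{proof}

Put $R=R_0+2$. We say that $c$ \textbf{spirals about} $c'$, and write $c\to c'$, if they have distinct lifts with $w(e,e')\geq R$. By Lemma \ref{L:twist}, $c$ then crosses $c'$, and every lift of $c$ winds at least $R-1$ times about every lift of $c'$ that it crosses. So if $c$ is carried, $c'$ is too. We will often use the following consequence of \eqref{E:winding}.

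\begin{lemma}\label{L:share}
If the shadows on some geodesic of distinct lines $e$ and $e'$, over $c$ and $c'$, share a segment of length $(R+C)|c'|$, then $c\to c'$. \qed
\end{lemma}

\section{Towers}

\subsection{Lower bounds}

\begin{proposition}\label{P:lower}
Given a tower of height $h$ and a large integer $k$, there is an element $\psi=T_h^{k_h}\cdots T_1^{k_1}$, with all $k_i\in\{0,k\}$, such that $|\psi(\gamma)|\geq(k/4)^h|c_h|$. Consequently $\Delta_G\succeq n^{h+1}$.
\end{proposition}

\begin{proof}
Write $c_0=\gamma$ and $\psi_h=1$. Suppose that $\psi_j$ has been chosen, where $j\geq1$. By \eqref{E:shift}, $c_{j-1}$ and $T_j^k(c_{j-1})$ have lifts whose twists about a lift of $c_j$ differ by at least $k-2$. By Lemma \ref{L:twist}(3), one of their images under $\psi_j$ winds at least $k/2-2$ times about a lift of $\psi_j(c_j)$. Let $\psi_{j-1}$ be $\psi_j$ or $\psi_jT_j^k$ accordingly. For large $k$, \eqref{E:overlap} gives
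\[
|\psi_{j-1}(c_{j-1})|\geq (k/2-3)|\psi_j(c_j)|-C\geq(k/4)|\psi_j(c_j)| .
\]
Take $\psi=\psi_0$. The element $\psi(\gamma)^k=\psi\gamma^k\psi^{-1}$ lies in $G$. Its word length in $\Gamma$ is $O(k)$, and its translation length is at least $k(k/4)^h|c_h|$.
\end{proof}

\begin{proposition}\label{P:exp}
If $G$ carries a subsurface, then $h(G)=\infty$ and $\Delta_G\simeq2^n$.
\end{proposition}

\begin{proof}
Let $K<G$ have finite index in a conjugate of $\pi_1(Y)$. A mapping class supported in $Y$ has a lift to $\Gamma$ preserving this conjugate, and a power of the lift preserves $K$. Alternating twists about two intersecting curves in $Y$ therefore give towers of every height. A pseudo-Anosov map of $Y$ gives $\phi\in\Gamma$ and $\delta\in K$ for which the length of $\phi^n(\delta)\in K$ grows exponentially \cite{FLP}, and so $\Delta_G\succeq2^n$.

On the other hand, an element of $\Gamma$ of length $n$ stretches words in $\pi$ by at most $C^n$. Conjugation by $\gamma$ sends one of the generators of $\pi$ to an element moving $o$ by at least $d(o,\gamma o)-C$. So $\Delta_G\preceq2^n$.
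\end{proof}

\subsection{From spirals to towers}

From here until the proof of Theorem \ref{T:main} is complete, \emph{we assume that $G$ carries no subsurface}. Then $G$ has infinite index in $\pi$ and is free.

A nontrivial $\gamma\in G$ is \textbf{$c$--clean} if every lift of $c$ that crosses its axis is periodic. A curve $c$ is \textbf{twistable} if it is crossed by a $c$--clean element.

\begin{lemma}\label{L:clean}
If $\gamma$ is $c$--clean and $c\to c'$, then $\gamma$ is $c'$--clean.
\end{lemma}

\begin{proof}
Let $e'$ be a lift of $c'$ crossing the axis of $\gamma$, and let $e$ be a lift of $c$ crossing $e'$. If the twists of $e$ and the axis about $e'$ differ by at most $1$, then the axis winds at least $R-2$ times about $e'$. Otherwise, by Lemma \ref{L:twist}(2), the axis crosses a lift of $c$ that crosses $e'$. This lift is periodic and winds at least $R-1$ times about $e'$. In either case $e'$ is periodic, by Lemma \ref{L:periodic}.
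\end{proof}

\begin{proposition}\label{P:rank}
If $c_1$ is twistable and $c_1\to\cdots\to c_h$, then there is a tower of height $h$, and $h<\rank(G)$.
\end{proposition}

\begin{proof}
Let $\gamma$ be $c_1$--clean and cross $c_1$. It is $c_i$--clean for every $i$. The group $G$ acts on the tree dual to the nonperiodic lifts of $c_i$ with trivial edge stabilizers, and its nontrivial elliptic elements are the $c_i$--clean ones. Let $V_i$ be the component of the complement of these lifts that contains the axis of $\gamma$, and let $A_i$ be its stabilizer in $G$. Then $A_i$ is a free factor of $G$, and its nontrivial elements are those with axis in $V_i$.

If $\delta\in A_i$, then $\delta$, $\gamma$, and $\delta\gamma$ are elliptic in the $(i+1)$st tree by Lemma \ref{L:clean}. So they have a common fixed vertex \cite[I.6.5]{Serre}, which must be $V_{i+1}$. Thus $A_i\leq A_{i+1}$.

A lift of $c_i$ crossing the axis of an element of $A_i$ is periodic and lies in $V_i$, so it is itself the axis of an element of $A_i$. It follows that $A_1$ is not cyclic and, by induction, that $A_i$ contains a power of a conjugate of $c_i$. Suppose that $A_i=A_{i+1}$. Then the set of lifts of $c_i$ and $c_{i+1}$ that are axes of elements of $A_i$ is nonempty and closed under crossing. So a whole component of the preimage of $c_i\cup c_{i+1}$ lies in $H$. Its stabilizer $P$ in $\pi$ is the group of the subsurface filled by $c_i\cup c_{i+1}$, and $P$ meets at most $D$ cosets of $G$. Then $G$ carries a subsurface, which is a contradiction.

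So $A_1<\cdots<A_h$ is a strictly increasing chain of noncyclic free factors, and $\rank(G)\geq h+1$. Let $T_i$ be the $D!$th power of the lift \eqref{E:dehn} of the twist about $c_i$, taking $v$ inside $V_i$. For $\delta\in A_i$, all the edges from $v$ to $\delta v$ lie in $V_i$. Hence $T_i^k(A_i)\subseteq A_i$ for all $k$, and $\gamma,T_1,\dots,T_h$ is a tower.
\end{proof}

Let $h_0$ be the largest $h$ that occurs in Proposition \ref{P:rank}, or $0$ if no curve is twistable. Thus
\begin{equation}\label{E:h0}
h_0\leq h(G)\qquad\text{and}\qquad h_0<\rank(G).
\end{equation}
The \textbf{depth} of a carried curve $c$ is the largest $j$ for which there is a chain $c\to c_1\to\cdots\to c_j$. An element of $G$ stabilizing a lift of $c$ is $c$--clean, so in such a chain $c_1$ is twistable by Lemma \ref{L:clean}. Therefore \emph{every carried curve has depth at most $h_0$, and those of depth $h_0$ are not twistable}.

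\section{Recurrence}\label{S:recurrence}

A long simple segment that stays near $H$ must eventually repeat itself. To use this at every scale, we measure length by the number of crossings with an arbitrary curve. The count of parallel strands below is in the spirit of Birman and C. Series \cite{BS}.

\begin{lemma}\label{L:ramsey}
For all $K\geq3$ and $D'$ there is a number $B=B(K,D',S)$ with the following property. Let $y$ be an interior curve, and let $\W$ be a $G$--invariant set of pairs of adjacent edges of $\T_y$ that meets each $\pi$--orbit in at most $D'$ orbits of $G$. Suppose that a line $\ell$ crosses $B$ successive lifts of $y$, and that each consecutive pair of them is in $\W$. Then these lifts include $e,\delta e,\dots,\delta^{K-1}e$, where $\delta$ generates the stabilizer of a line $e^*$ that crosses $e$.
\end{lemma}

\begin{proof}
The statement is unchanged when an element of $\Gamma$ is applied to all the data, including $G$. So we may assume that $y$ is one of finitely many curves, and $|y|$ is bounded in terms of $S$. In this proof $C$ depends only on $S$.

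\medskip\noindent\emph{Choosing a scale.}
For an edge path $u$ in $\T_y$ with at least two edges, let $\Lambda(u)$ be the set of cosets $G\gamma$ such that every consecutive pair in $\gamma u$ belongs to $\W$. A pair of edges has trivial stabilizer, so $|\Lambda(u)|\leq D'$. Passing to a subpath can only enlarge $\Lambda$, and $\Lambda(\gamma u)=\Lambda(u)\gamma^{-1}$.

Let $M$ be a large odd number and put $B=3M^{D'}$. For the given path, $\Lambda$ contains the trivial coset. Whenever possible, pass to a subpath that is $M$ times shorter and has strictly larger $\Lambda$. This can be done at most $D'-1$ times. We arrive at a path $U$ with $M(2r+1)$ edges, $r\geq1$, such that
\begin{equation}\label{E:stable}
\Lambda(u)=\Lambda(U)\quad\text{for every subpath $u\subset U$ with $2r+1$ edges.}
\end{equation}

\medskip\noindent\emph{Finding returns.}
Let $\alpha$ be the curve below $\ell$. By an Euler characteristic count, the components of $S\setminus(\alpha\cup y)$ that are not rectangles have at most $6|\chi(S)|$ sides on $y$ in total, and they have at least one. Call a component of $y\setminus\alpha$ good if there is a strip of $r$ successive rectangles on each side of it. Any other component is determined by a side of a nonrectangle and a number of steps less than $r$. So there are at most $6|\chi(S)|r$ of these, and removing them cuts $y$ into at most that many arcs or points. If $J$ is one of these, then all lifts of $\alpha$ through a given lift $\widetilde J$ cross the same path $u$ of $2r+1$ edges centered at $\widetilde J$.

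There are at least $Mr$ subpaths as in \eqref{E:stable}. So for some $J$ and some $M'\geq M/C$, a segment $I\subset\ell$ begins and ends on lifts of $J$, and meets exactly the lifts $\widetilde J=\gamma_1\widetilde J,\dots,\gamma_{M'}\widetilde J$, where each $\gamma_iu$ lies in $U$. By \eqref{E:stable}, $\Lambda(U)\gamma_i=\Lambda(U)$ for all $i$. Hence $G$ contains a finite index subgroup of $P=\langle\gamma_1,\dots,\gamma_{M'}\rangle$.

The union of $J$ and the image of $I$ is a connected embedded graph in $S$, and $P$ is the image of its fundamental group. So $P$ is the group of the subsurface obtained by thickening the graph and filling in complementary disks. As $G$ carries no subsurface, this is an annulus or a pair of pants.

\medskip\noindent\emph{Finding $\delta$.}
We claim that $M'/C$ of the lifts $\gamma_i\widetilde J$ lie in one orbit of the stabilizer $\langle\delta\rangle$ of a line. For an annulus this is clear. For a pair of pants, extend the three seams to complete geodesics in $\HH/P$. They cut it into two convex regions.

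Consider a simple geodesic arc in $\HH/P$. In each region, the number of its subarcs joining two given seams is determined, up to an error of one, by its numbers of crossings with the three seams. On the first seam, the points joined to the second seam come before those joined to the third, and this holds in both regions with the same ordering. So there are boundedly many crossings at which the preceding and following seams differ. The arc therefore falls into at most $C$ pieces, each of which alternates between two seams. The same holds for a path running around a simple closed geodesic.

A lift of such a piece crosses successive perpendiculars to a line over a cuff, spaced half a cuff length apart. Since $J$ has bounded length, it crosses at most $C$ seams. So some subarc $J'\subset J$ lying in one region meets some piece of $I$ at least $M'/C$ times. The regions that this piece passes through in $\HH$ all meet one line over a cuff. Those containing a lift of $J'$ form part of a single orbit of the stabilizer of that line, which proves the claim.

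For large $M$, we have found $K$ edges of $U$ in one $\langle\delta\rangle$--orbit. Three such edges can lie on a path only if they are on the axis of $\delta$ in $\T_y$. So they cross the line $e^*$ stabilized by $\delta$, and all intermediate translates lie on $U$ as well.
\end{proof}

By a \textbf{simple segment} we will always mean a segment of a line \emph{that is contained in $N_1(H)$}. Fix interior curves $\alpha_0$ and $\beta_0$ that fill $S$.

\begin{lemma}\label{L:bounded}
For every $\rho$, there is a bound on the lengths of the simple segments $I$ that satisfy $w(I,e)\leq\rho$ for all lines $e$.
\end{lemma}

\begin{proof}
This is clear for segments of boundary lines. An interior line spends bounded time in each component of $S\setminus(\alpha_0\cup\beta_0)$, by Lemma \ref{L:twist}(1) for the peripheral ones. So a long $I$ crosses many lifts of some $y\in\{\alpha_0,\beta_0\}$.

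Let $\W$ consist of the adjacent pairs of lifts of $y$ that both meet $N_1(H)$. Any segment from $e$ to another lift $e'$ passes within $C$ of the point of $e$ nearest to $e'$. For a pair in $\W$ this point is thus in $N_C(H)$, and so Lemma \ref{L:ramsey} applies with $D'=D_C$. By \eqref{E:overlap}, the resulting lines satisfy $w(e,e^*)\leq C$. Hence $w(I,e^*)\geq K-C$, and we take $K>\rho+C$.
\end{proof}

\begin{lemma}\label{L:higher}
For every large $\rho$ there is a $B$ with the following property. Let $I$ be a simple segment that winds at least $\rho$ times about a lift of $c$ and crosses at least $B$ lifts of $c$. Then $I$ winds at least $\rho$ times about a lift of some curve $c^*$ with $c^*\to c$.
\end{lemma}

\begin{proof}
Let $\ell$ be the line containing $I$. It winds at least $\rho-1$ times about each lift of $c$ that it crosses. By Lemma \ref{L:twist}(1), all but two of these turns take place between its crossings with the preceding and following lifts. So the lifts crossed by $I$ are periodic, apart perhaps from the first and last. Apply Lemma \ref{L:ramsey} with $y=c$, with $\W$ the set of adjacent pairs of periodic lifts, and with $D'=D$.

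Let $c^*$ be the curve below $e^*$. Both $\ell$ and $e^*$ cross $\delta e$ and its two neighbors on the path from $e$ to $\delta^2e$. So their twists about $\delta e$ differ by at most $2$. Thus $w(e^*,\delta e)\geq\rho-3$, and $c^*\to c$. For large $\rho$, \eqref{E:overlap} now gives first $|c|\leq|c^*|$ and then $w(e,e^*)\leq C$. Hence $w(I,e^*)\geq K-C$, and we take $K\geq\rho+C$.
\end{proof}

\section{Simple segments}\label{S:simple}

We need the following relative of J. Behrstock's inequality \cite{Beh}.

\begin{lemma}\label{L:behrstock}
Let $\rho$ be large. If a line $\ell$ winds at least $\rho$ times about lifts $e$ and $e'$ of two curves $c$ and $c'$ that cross, then $c\to c'$ or $c'\to c$.
\end{lemma}

\begin{proof}
This is immediate if $\ell$ is $e$ or $e'$. Otherwise $\ell$ crosses both, and we may assume that $|c'|\leq|c|$. By \eqref{E:overlap}, the lifts of $c'$ crossing $e$ wind at most $C$ times about it. Choose one of them, $e''$, whose shadow on $e$ is within $C$ periods of the middle of the shadow of $\ell$. Then $e''$ crosses $\ell$ at a point $x$, and $w(\ell,e'')\geq\rho-1$ by Lemma \ref{L:twist}(2).

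On $\ell$, the shadow of $e$ extends a distance $(\rho/2-C)|c|$ to each side of $x$. The shadow of $e''$ contains $x$ and has length at least $(\rho-1)|c'|$. So $c\to c'$ by Lemma \ref{L:share}.
\end{proof}

\begin{proposition}\label{P:simple}
For every large $\rho$ and every $j\geq0$ there is a constant $A$ such that the following hold for all $W\geq1$.
\begin{enumerate}
\item Let $I$ be a simple segment that winds at most $W$ times about every line, and fewer than $\rho$ times about every lift of a carried curve of depth at least $j$. Then $I$ has length at most $AW^j$.
\item Let $I$ be any geodesic segment that winds at most $W$ times about every line. If $I$ winds at least $\rho$ times about a periodic lift $e$ of a curve $c$ of depth $j$, then $|c|\leq AW^j$.
\end{enumerate}
\end{proposition}

\begin{proof}
For each $j$, (1) implies (2), after enlarging $A$. Indeed, some segment $I'\subset e$ of length $|c|$ lies in $N_1(I)$, and so it winds at most $W+C$ times about every line. If it winds $\rho$ times about a lift of $c'$, then $c\to c'$, and $c'$ has depth less than $j$. So (1) applies to $I'$.

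For $j=0$, statement (1) follows from Lemmas \ref{L:periodic} and \ref{L:bounded}. Assume both statements for $j$, and let $I\subset\ell$ satisfy the hypotheses of (1) for $j+1$. Let $\E$ be the set of lifts $e$ of carried curves of depth $j$ with $w(I,e)\geq\rho$. These lifts are periodic.

We first bound $|\E|$. No curve spirals about another of the same depth, so the curves below $\E$ are pairwise disjoint by Lemma \ref{L:behrstock}. There are thus boundedly many of them. Let $c$ be one. If $\ell$ lies over $c$, it is the only lift of $c$ in $\E$. Otherwise all lifts of $c$ in $\E$ cross $\ell$, and all but at most two cross $I$, by Lemma \ref{L:twist}(1). Fewer than $B$ lifts of $c$ cross $I$, for otherwise Lemma \ref{L:higher} would provide a carried curve of depth at least $j+1$ about which $I$ winds $\rho$ times. So $|\E|$ is bounded in terms of $\rho$.

By \eqref{E:winding} and (2), the shadow of each $e\in\E$ meets $I$ in length $O(W^{j+1})$. Removing these shadows leaves at most $|\E|+1$ segments. Each winds at most $C<\rho$ times about the lines of $\E$, and so satisfies the hypotheses of (1) for $j$. Adding the lengths completes the induction.
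\end{proof}

\section{From words to geodesics}\label{S:words}

\subsection{Coordinates on the group}

The preimage of $\alpha_0\cup\beta_0$ is connected and meets every interior line. So we may choose an interior line $\ell_0$ and a finite set $\M$ of interior lines with connected union, such that $\M$ contains $\ell_0$, its images under the generators of $\Gamma$, and lifts of $\alpha_0$ and $\beta_0$. Let $F$ be the set of endpoints of these lines. If $s$ is a generator, then $\phi\M$ and $\phi s\M$ share the line $\phi s\ell_0$.

\begin{lemma}\label{L:coords}
For every oriented line $e$ over a curve $c$ there are functions $P_e,\tau_c\colon\Gamma\to\mathbb R$, the second depending only on $c$, with the following properties. The constants do not depend on $e$ or $c$.
\begin{enumerate}
\item $P_e(\phi s)\approx P_e(\phi)$ and $\tau_c(\phi s)\approx\tau_c(\phi)$ for every generator $s$.
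\item If $\eta\in\phi F$ is to the left of $e$, then $p_e(\eta)\approx P_e(\phi)$. If it is to the right, then $p_e(\eta)\approx P_e(\phi)+\tau_c(\phi)$.
\item If $\gamma\in\pi$, then $\tau_c(\gamma)\approx0$ and $P_e(\gamma)\approx p_e(\gamma o)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\M'$ be the union of $\M$ and its images under the generators, and let $F'$ be its set of endpoints. The lines of $\M'$ have connected union. By \eqref{E:overlap}, a line of $\pi\M'$ other than $e$ winds at most $C$ times about $e$. In particular, $p_e\approx p_e(o)$ on $F'\setminus\partial e$.

Apply this to $\phi^{-1}e$ and use Lemma \ref{L:twist}(3). We find that $p_e$ is constant, up to $C$, on the points of $\phi F'$ lying to one side of $e$. We also find that the twists of lines of $\pi\phi\M'$ about lifts of $c$ agree up to $C$.

Let $\tau_c(\phi)$ be such a twist for a line of $\pi\phi\M$, or $0$ if $c$ is a boundary component. Define $P_e(\phi)$ by making (2) an equality at one point of $\phi F\setminus\partial e$. If $\phi F'$ has points on both sides of $e$, then some line of $\phi\M'$ crosses $e$, by connectedness. So (2) holds on all of $\phi F'$. This gives (1), since $\phi s\M\subset\phi\M'$. Statement (3) follows from the first paragraph.
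\end{proof}

\subsection{Time along a geodesic}

Fix $\gamma\in G$ with $\|\gamma\|=n\geq1$, and a path $1=\phi_0,\dots,\phi_n=\gamma$ in the Cayley graph of $\Gamma$. Let $\sigma=[o,\gamma o]\subset H$, and let $L$ be its length. Identify the complete geodesic $\widehat\sigma\supset\sigma$ with $\mathbb R$ so that $\sigma=[0,L]$, and let $q$ denote projection to $\widehat\sigma$. Put $x_0=d(o,\ell_0)$. As we seek an upper bound for $L$, we assume that $L>2x_0$.

The lines of $\phi_0\M,\dots,\phi_n\M$ have connected union, which contains $\ell_0$ and $\gamma\ell_0$. So
\begin{equation}\label{E:cover}
[x_0,L-x_0]\ \text{is covered by the shadows of at most $Cn$ lines.}
\end{equation}
For $x$ in this interval, let $s(x)$ be the first $t$ for which $\phi_tF$ has a point with $q\geq x$. The set $\phi_{s(x)}F$ also has a point with $q\leq x$, because it meets the preceding set or, if $s(x)=0$, contains the endpoints of $\ell_0$. Put $s(x)=0$ for $x<x_0$ and $s(x)=n$ for $x>L-x_0$. Then $s$ is nondecreasing.

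The \textbf{duration} of an interval $J=[x,x']\subseteq[-\infty,\infty]$ is $t(J)=s(x')-s(x)$. For a line $e$, let $Z_e$ be the closed $1$--neighborhood in $\widehat\sigma$ of its shadow.

\begin{lemma}\label{L:time}
Let $e$ be a line over $c$, with $Z_e=[x,x']$. Up to an error of $C(1+t(Z_e))$, the winding $w(\sigma,e)$ equals $|\tau_c(\phi_{s(x)})|$ if $\widehat\sigma$ crosses $e$, and equals $0$ otherwise. In particular, $w(\sigma,e)\leq Cn$ for every line $e$.
\end{lemma}

\begin{proof}
We have $w(\sigma,e)=|p_e(\gamma o)-p_e(o)|$. Suppose first that $Z_e\subseteq[x_0,L-x_0]$. The half--plane $\{q\leq x\}$ is at distance at least $1$ from $e$, so $p_e$ is constant on it up to $C$. It contains $o$, and its closure contains a point of $\phi_{s(x)}F$. In the same way, $\{q\geq x'\}$ contains $\gamma o$, and its closure contains a point of $\phi_{s(x')}F$. The two half--planes are on opposite sides of $e$ exactly when $\widehat\sigma$ crosses $e$. The estimate now follows from parts (1) and (2) of Lemma \ref{L:coords}.

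If $Z_e$ misses $[x_0,L-x_0]$, then both $w(\sigma,e)$ and $\tau_c(\phi_{s(x)})$ are bounded. In the remaining case, $x<x_0$ or $x'>L-x_0$, so that $s(x)=0$ or $s(x')=n$. At such an end we use Lemma \ref{L:coords}(3) in place of the half--plane. It also shows that $|\tau_c(\phi_t)|\leq C(1+t(Z_e))$ for $s(x)\leq t\leq s(x')$, and so the estimate holds whether or not there is a crossing.

The last statement follows because $|\tau_c(\phi_t)|\leq Cn$ for all $t$.
\end{proof}

\section{Distortion}\label{S:distortion}

\begin{theorem}\label{T:main}
Let $G<\pi$ be nontrivial and finitely generated. If $G$ carries a subsurface, then $h(G)=\infty$ and $\Delta_G\simeq 2^n$. Otherwise $h(G)<\rank(G)$ and $\Delta_G\simeq n^{h(G)+1}$.
\end{theorem}

We keep the notation of \S\ref{S:words}. Given a large number $\rho$, let $\E$ be the set of lifts $e$ of carried curves of depth $h_0$ with $w(\sigma,e)\geq\rho$. Each of these lifts may have winding comparable to $n$, but the same bound holds for their sum.

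\begin{proposition}\label{P:sum}
If $\rho$ is large enough, independently of $\gamma$, then $\sum_{e\in\E}w(\sigma,e)\leq Cn$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{T:main} from Proposition \ref{P:sum}]
The first case is Proposition \ref{P:exp}. In the second, it suffices to show that $L=O(n^{h_0+1})$. For then \eqref{E:h0} and Proposition \ref{P:lower} give $h(G)=h_0$, and the theorem follows.

By Lemma \ref{L:time} and Proposition \ref{P:simple}(2), the curves below $\E$ have length $O(n^{h_0})$. By \eqref{E:winding} and Proposition \ref{P:sum}, the intervals $\sigma\cap Z_e$ with $e\in\E$ then have total length $O(n^{h_0+1})$.

There are $O(n)$ of these intervals. By \eqref{E:cover}, the rest of $[x_0,L-x_0]$ may be divided into $O(n)$ intervals $Q$, each lying in the shadow of a line. If $Q$ has length more than $4$, then this line contains a segment $I\subset N_1(Q)$ that is shorter than $Q$ by at most $4$. The segment $I$ is simple and winds at most $Cn$ times about every line. It winds fewer than $\rho+C$ times about every lift of a carried curve of depth $h_0$, and there are no deeper curves. Proposition \ref{P:simple}(1), applied with $\rho+C$ in place of $\rho$, shows that $I$ has length $O(n^{h_0})$. So $L=O(n^{h_0+1})$.
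\end{proof}

\begin{proof}[Proof of Proposition \ref{P:sum}]
Let $c$ be an interior carried curve of depth $h_0$. We first observe that no geodesic crosses more than $2D$ successive lifts of $c$ that are all periodic. Otherwise some $\delta\in G$ would take one of them to another, preserving the direction of travel. The axis of $\delta$ in $\T_c$ would then consist of periodic edges, and $c$ would be twistable.

To each $e\in\E$, over $c$ say, we assign an interval $J_e\supseteq Z_e$. If $c$ is a boundary component or $\widehat\sigma$ does not cross $e$, put $J_e=Z_e$. Otherwise, let $e'$ be the first nonperiodic lift of $c$ that $\widehat\sigma$ crosses after $e$. Both ends of $Z_{e'}$ lie to the right of the corresponding ends of $Z_e$, as $e$ and $e'$ are disjoint. Let $J_e$ run from the left end of $Z_e$ to the right end of $Z_{e'}$, or to $\infty$ if there is no such $e'$.

We have $w(\sigma,e')<R_0$ by Lemma \ref{L:periodic}, and $\tau_c(\phi_n)\approx0$. So Lemma \ref{L:time}, applied to $e$ and $e'$, and Lemma \ref{L:coords}(1) give $w(\sigma,e)\leq C(1+t(J_e))$. This constant does not depend on $\rho$. Taking $\rho\geq2C$, we obtain
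\[
w(\sigma,e)\leq2C\,t(J_e).
\]
For each $t<n$, an interval $[x,x']$ with $s(x)\leq t<s(x')$ contains the point $\sup\{y:s(y)\leq t\}$. It therefore suffices to bound the number of intervals $J_e$ containing a given point $x$.

No curve of depth $h_0$ spirals about another. By Lemma \ref{L:share}, there is a constant $R'$ such that
\begin{equation}\label{E:small}
\operatorname{length}(Z_{e_1}\cap Z_{e_2})\leq R'\min\{|c_1|,|c_2|\}
\end{equation}
for any two distinct lifts $e_1,e_2$ of curves $c_1,c_2$ of depth $h_0$. If $e\in\E$ lies over $c$, then $Z_e$ has length at least $\rho|c|$. If it contains $x$, it extends at least half this far to one side of $x$. Taking $\rho>2R'$, we see from \eqref{E:small} that $x$ lies in $Z_e$ for at most two $e\in\E$.

Now list the lines $e_1,e_2,\dots\in\E$ with $x\in J_{e_i}\setminus Z_{e_i}$, in the order of the left ends of the $Z_{e_i}$, and let $c_i$ be the curve below $e_i$. Each $Z_{e_i}$ lies to the left of $x$, so $Z_{e_j}\subset J_{e_i}$ for $i<j$. By \eqref{E:small}, $Z_{e_j}$ contains a segment $Q$ of length $(\rho-2R')|c_j|$ that lies after $e_i$ and before $e_i'$, if the latter exists. By the first paragraph, $Q$ crosses at most $2D$ lifts of $c_i$.

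Suppose that $c_i$ crosses $c_j$. A lift of $c_i$ crossing $e_j$ winds fewer than $R$ times about it. So at least $w(Q,e_j)-R-1$ of its translates under the stabilizer of $e_j$ have their shadows on $e_j$ strictly inside the projection of $Q$. All of these cross $Q$. As $w(Q,e_j)\geq\rho-2R'-C$, this is impossible for large $\rho$.

So any two of the $c_i$ are equal or disjoint, and there are at most $\xi(S)$ distinct curves among them. If $i<j$ and $c_i=c_j$, then $\widehat\sigma$ crosses $e_j$ after $e_i$ and before $e_i'$. So each curve occurs at most $2D$ times. Altogether, $x$ lies in at most $2+2D\xi(S)$ of the intervals $J_e$.
\end{proof}

\section{Examples}

\begin{theorem}\label{T:examples}
If $g\geq1$, then for every $d\geq1$ there is a free subgroup $G<\pi$ of rank $d$ with $\Delta_G\simeq n^d$.
\end{theorem}

\begin{proof}
Let $Y_0\subseteq S$ be a one--holed torus containing $z$, and let $a,b$ be simple loops that meet once and freely generate $\pi_1(Y_0,z)$. Put $x_i=b$ for odd $i$ and $x_i=a$ for even $i$.

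For $h\geq0$, let $\Theta_h$ be the labeled graph with vertices $0,\dots,h$ that has a loop labeled $a$ at $0$, and a directed cycle of length two labeled $x_i$ through $i-1$ and $i$ for each $1\leq i\leq h$. It immerses in the rose on $a$ and $b$. So $G_h=\pi_1(\Theta_h,0)$ is a subgroup of $\pi_1(Y_0,z)$ of rank $h+1$. Its index is infinite, since one of the two labels is missing at the vertex $h$.

The group $G_h$ carries no subsurface. A carried subsurface could be isotoped into $Y_0$, and so would be isotopic to $Y_0$. Then $G_h$ would have finite index in $\pi_1(Y_0,z)$.

Consider the automorphism of $\pi_1(Y_0,z)$ that fixes $x_i$ and multiplies the other generator on the right by $x_i^2$. It is the restriction of a lift $T_i\in\Gamma$ of the square of a Dehn twist about $x_i$, or of its inverse. Every vertex of $\Theta_{i-1}$ lies on a cycle labeled $x_i$ of length one or two in $\Theta_i$. Hence $T_i^k(G_{i-1})\subseteq G_i$ for all $k$. As $a\in G_0$, the sequence $a,T_1,\dots,T_h$ is a tower for $G_h$.

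Theorem \ref{T:main} gives $h\leq h(G_h)<\rank(G_h)=h+1$, and so $\Delta_{G_h}\simeq n^{h+1}$. Take $h=d-1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Beh} J. Behrstock. Asymptotic geometry of the mapping class group and Teichm\"uller space. \emph{Geom. Topol.} 10 (2006), 1523--1578.

\bibitem{Bir} J. S. Birman. Mapping class groups and their relationship to braid groups. \emph{Comm. Pure Appl. Math.} 22 (1969), 213--238.

\bibitem{BS} J. S. Birman and C. Series. Geodesics with bounded intersection number on surfaces are sparsely distributed. \emph{Topology} 24 (1985), 217--225.

\bibitem{BFP} N. Broaddus, B. Farb, and A. Putman. Irreducible Sp-representations and subgroup distortion in the mapping class group. \emph{Comment. Math. Helv.} 86 (2011), 537--556.

\bibitem{DKL} S. Dowdall, R. P. Kent IV, and C. J. Leininger. Pseudo-Anosov subgroups of fibered $3$-manifold groups. \emph{Groups Geom. Dyn.} 8 (2014), 1247--1282.

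\bibitem{Farb} B. Farb. Some problems on mapping class groups and moduli space. In \emph{Problems on mapping class groups and related topics}, Proc. Sympos. Pure Math. 74, Amer. Math. Soc., 2006, 11--55.

\bibitem{FLM} B. Farb, A. Lubotzky, and Y. Minsky. Rank-1 phenomena for mapping class groups. \emph{Duke Math. J.} 106 (2001), 581--597.

\bibitem{FM} B. Farb and L. Mosher. Convex cocompact subgroups of mapping class groups. \emph{Geom. Topol.} 6 (2002), 91--152.

\bibitem{FLP} A. Fathi, F. Laudenbach, and V. Po\'enaru. \emph{Travaux de Thurston sur les surfaces}. Ast\'erisque 66--67, 1979.

\bibitem{KLS} R. P. Kent IV, C. J. Leininger, and S. Schleimer. Trees and mapping class groups. \emph{J. Reine Angew. Math.} 637 (2009), 1--21.

\bibitem{MM} H. A. Masur and Y. N. Minsky. Geometry of the complex of curves II: Hierarchical structure. \emph{Geom. Funct. Anal.} 10 (2000), 902--974.

\bibitem{NS} H. T. Nguyen and H. Sun. Subgroup distortion of $3$-manifold groups. arXiv:1904.12253.

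\bibitem{OS} A. Yu. Ol'shanskii and M. V. Sapir. Length and area functions on groups and quasi-isometric Higman embeddings. \emph{Internat. J. Algebra Comput.} 11 (2001), 137--170.

\bibitem{SS} G. P. Scott and G. A. Swarup. Geometric finiteness of certain Kleinian groups. \emph{Proc. Amer. Math. Soc.} 109 (1990), 765--768.

\bibitem{Serre} J.-P. Serre. \emph{Trees}. Springer, 1980.

\end{thebibliography}

\end{document}
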